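\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Optimal higher-energy decompositions for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal exponents in the Balog--Wooley decomposition problem for convex functions and $k$-fold energies, for every $k\geq 3$. If $f$ is strictly convex, then each finite set $A\subset\R$ has a partition $A=B\sqcup C$ with
\[
\T_k(B)\leq |A|^{2k-\frac32}\qquad\text{and}\qquad \T_k(f(C))\ll_\epsilon |A|^{2k-\frac32+\epsilon},
\]
where $\T_k$ counts solutions of $x_1+\dots+x_k=y_1+\dots+y_k$. The saving $\frac32$ is best possible, and we find the exact trade-off between the savings available for the two parts. The proof transfers the planar energy bound of Cushman, Demeter and Wu to the two coordinate projections, using extremisers of a sixth moment inequality.

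We give applications to sums and products, to linear equations, and to finding large subsets with almost maximal $k$-fold growth.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $X$ of an abelian group, let
\[
\T_k(X):=|\{(x_1,\dots,x_k,y_1,\dots,y_k)\in X^{2k}: x_1+\dots+x_k=y_1+\dots+y_k\}|
\]
be its $k$-fold energy. The model case of our results is that, given a strictly convex function $f$, any finite $A\subset\R$ can be written as $A=B\sqcup C$ with
\[
\max\{\T_3(B),\T_3(f(C))\}\ll_\epsilon |A|^{\frac92+\epsilon},
\]
and that this is false for every exponent below $\frac92$. We first describe the problem and its history. The full statements are in Section~\ref{sec:main}.

\subsection{Background}

The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small the sum set and the product set of $A$ can be at the same time. Their conjectured exponent is now known to fail over the reals \cite{BSSZ}. Elekes, Nathanson and Ruzsa \cite{ENR} placed the problem in a wider setting, in which the logarithm is replaced by any strictly convex or concave function $f$. Write $kA$ for the $k$-fold sum set of $A$. Their incidence method gives
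\[
\max\{|kA|,|kf(A)|\}\gg |A|^{\frac32-2^{-k}}.
\]

In this generality one cannot go beyond $\frac32$, because Jarn\'ik \cite{Jar} constructed strictly convex curves through $\gg N^{2/3}$ points of an $N\times N$ grid. Kokkinos and Roche-Newton \cite{KR} discuss this threshold and pass it under further hypotheses. Recently Cushman, Demeter and Wu \cite{CDW} proved that the planar set
\[
\Gamma_f(A):=\{(a,f(a)):a\in A\}
\]
satisfies $\T_3(\Gamma_f(A))\ll_\epsilon|A|^{3+\epsilon}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:CS}
\T_k(X)\,|kX|\geq |X|^{2k},
\end{equation}
so their theorem implies $|3A||3f(A)|\gg_\epsilon|A|^{3-\epsilon}$. For sum sets, therefore, the threshold is reached at $k=3$.

\subsection{Decompositions for the two-fold energy}

The corresponding question for energies needs a different formulation. If half of $A$ is an arithmetic progression and the other half is mapped by $f$ to an arithmetic progression, then $\T_k(A)$ and $\T_k(f(A))$ both have the largest possible order $|A|^{2k-1}$.

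Balog and Wooley \cite{BW} showed that partitioning the set removes this obstacle. Let $\T_k^\times$ denote the multiplicative analogue of $\T_k$. They proved that every finite $A\subset\R$ has a partition $A=B\sqcup C$ with
\[
\max\{\T_2(B),\T_2^\times(C)\}\ll_\epsilon|A|^{3-\delta+\epsilon}
\]
for $\delta=\frac2{33}$. Later values include $\frac15$ by Konyagin and Shkredov \cite{KS}, $\frac14$ by Rudnev, Shkredov and Stevens \cite{RSS}, $\frac7{26}$ by Shakan \cite{Sha} and $\frac3{11}$ by Xue \cite{Xue}. Those arguments that use only the Szemer\'edi--Trotter theorem extend to convex functions; see Stevens and Warren \cite{SW} and Bloom \cite{Blo}. Decompositions involving $f(C)$ for rational functions $f$ over finite fields were introduced by Roche-Newton, Shparlinski and Winterhof \cite{RSW}.

\subsection{Decompositions for higher energies}

Balog and Wooley also raised the problem for $k$-fold energies. They obtained a result by reduction to the case $k=2$ \cite[Theorem~1.4]{BW}, and asked for sharper ones. For sums and products of integers, Mudgal \cite{Mud} proved that the saving in the exponent tends slowly to infinity with $k$. We study their problem for the class of all convex functions.

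\begin{definition}\label{def:perm}
Let $k,l\geq2$. A pair $(a,b)$ of real numbers is \emph{$(k,l)$-permissible} if, for every strictly convex function $f$ on an interval $I$ and every $\epsilon>0$, each finite $A\subset I$ has a partition $A=B\sqcup C$ with
\[
\T_k(B)\ll|A|^{2k-a+\epsilon}\qquad\text{and}\qquad\T_l(f(C))\ll|A|^{2l-b+\epsilon}.
\]
The implied constants may depend on everything except $A$.
\end{definition}

If $a\leq1$ we may take $B=A$, and if $b\leq1$ we may take $C=A$. The problem is to identify the permissible pairs with $a,b>1$.

The strongest earlier bounds that we know of come from incidence geometry. Shakan's decomposition, combined with the usual induction on $k$ (as in \cite{IKRT}), leads to $a=b=\frac32-2^{-k}$ for $k=l$. Starting the induction from the best two-fold estimates improves this slightly, but the value $\frac32$ is not reached for any $k$.

The theorem of \cite{CDW} does not answer the question directly. It counts six-tuples that solve the equations for $A$ and for $f(A)$ simultaneously, whereas the two energies may be carried by different six-tuples. Passing from energies to sum sets by the Balog--Szemer\'edi--Gowers theorem loses a power of $|A|$. Our contribution is a transference argument that loses only a power of $\log|A|$.

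\subsection*{Notation}
We use $X\ll Y$ and $Y\gg X$ for $|X|\leq cY$, where $c$ is a constant depending only on any parameters shown as subscripts. The symbol $\sqcup$ denotes a disjoint union, and parts of a partition may be empty. For a finitely supported function $c$ on an abelian group, $\|c\|_p$ is its $\ell^p$ norm and $*$ is convolution. Throughout, $A$ is finite and $|A|\geq2$.

\section{Main results}\label{sec:main}

Except where we say otherwise, $f$ is a strictly convex or strictly concave function on an interval containing $A$. No implied constant in our theorems depends on $f$.

\begin{theorem}\label{thm:main}
Let $0\leq\theta\leq1$. There is a partition $A=B\sqcup C$ such that, for all $k,l\geq3$ and $\epsilon>0$,
\[
\T_k(B)\leq|A|^{2k-1-\theta}\qquad\text{and}\qquad\T_l(f(C))\ll_\epsilon|A|^{2l-2+\theta+\epsilon}.
\]
\end{theorem}

A single function shows that this trade-off is exact.

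\begin{theorem}\label{thm:sharp}
There is a smooth function $f$ on $[0,\infty)$, with $f'>0$ and $f''>0$, that has the following property. For each $\theta\in[0,1]$ there are arbitrarily large sets $A$ of positive integers such that, for all $k\geq2$,
\begin{equation}\label{eqn:smallsums}
|kA|\ll_k|A|^{1+\theta}\qquad\text{and}\qquad|kf(A)|\ll_k|A|^{2-\theta}.
\end{equation}
Consequently, for $k,l\geq3$ and $a,b>1$, the pair $(a,b)$ is $(k,l)$-permissible if and only if $a+b\leq3$.
\end{theorem}

This settles the problem whenever $k,l\geq3$. We do not settle the case $k=l=2$. There \eqref{eqn:smallsums} shows that the exponent of the larger energy cannot be below $\frac52$, while Theorem~\ref{thm:main} gives only $\frac{11}4$ by interpolation.

We deduce Theorem~\ref{thm:main} from a stronger statement that allows arbitrary weights. For a non-empty finite subset $X$ of $\R$ or $\R^2$, put
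\[
\Lambda(X):=\max\big\{\|c*c*c\|_2^2:\ c\colon X\to\mathbb{C},\ \|c\|_2=1\big\},
\]
where $c$ is extended by zero outside $X$, and put $\Lambda(\emptyset)=0$. This is the sixth power of Rudin's $\Lambda(6)$ constant \cite{Rud}. Such constants were used in sum-product theory by Bourgain and Chang \cite{BC}.

\begin{theorem}\label{thm:lambda}
For every $M\geq1$ there is a partition $A=B\sqcup C$ such that, for all $\epsilon>0$,
\[
\Lambda(B)\leq M\qquad\text{and}\qquad\Lambda(f(C))\ll_\epsilon\frac{|A|^{3+\epsilon}}{M}.
\]
\end{theorem}

The same proof controls both energies on one large subset.

\begin{theorem}\label{thm:single}
For every $\epsilon>0$ there is a set $Z\subseteq A$ with $|Z|\gg_\epsilon|A|$ and
\[
\T_3(Z)\,\T_3(f(Z))\ll_\epsilon|A|^{9+\epsilon}.
\]
\end{theorem}

By \eqref{eqn:CS}, the exponent $9$ is already optimal for $A=\{1,\dots,N\}$ and $f(x)=x^2$.

\subsection{Applications}

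We begin with the original setting of Balog and Wooley. We make no claim of optimality here, and for integer sets and large $k$ the bound in \cite{Mud} is stronger.

\begin{theorem}\label{thm:sp}
Every finite $A\subset\R$ has a partition $A=B\sqcup C$ such that, for all $k\geq3$ and $\epsilon>0$,
\[
\max\{\T_k(B),\T_k^\times(C)\}\ll_\epsilon|A|^{2k-\frac32+\epsilon}.
\]
\end{theorem}

Next, one partition handles all linear equations in at least six variables.

\begin{theorem}\label{thm:linear}
There is a partition $A=B\sqcup C$ with the following property. Let $s\geq6$, let $\lambda_1,\dots,\lambda_s$ be non-zero reals and let $\lambda_0\in\R$. Then the equation
\[
\lambda_1x_1+\dots+\lambda_sx_s=\lambda_0
\]
has $O_\epsilon(|A|^{s-3/2+\epsilon})$ solutions in $B^s$, and $O_\epsilon(|A|^{s-3/2+\epsilon})$ solutions in $f(C)^s$.
\end{theorem}

Our last application is of Sidon type. Koml\'os, Sulyok and Szemer\'edi \cite{KSS} showed that any $n$ integers contain $\gg_k n^{1/k}$ elements with distinct $k$-fold sums. Jing and Mudgal \cite{JM} improved the exponent when one may choose between sums and products. We determine the exponent for convex functions when only almost all of the sums are required to be distinct.

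\begin{theorem}\label{thm:sidon}
Let $k\geq3$ and $\epsilon>0$, and let $|A|$ be sufficiently large in terms of $k$ and $\epsilon$. Then there is $S\subseteq A$ with
\[
|S|\geq|A|^{\frac3{2k}-\epsilon}\qquad\text{and}\qquad\max\{|kS|,|kf(S)|\}\geq(1-\epsilon)\frac{|S|^k}{k!}.
\]
The number $\frac3{2k}$ cannot be replaced by a larger one.
\end{theorem}

\section{Preliminaries}

\subsection{Moments and energies}

Each argument below involves finitely many elements of $\R$ or $\R^2$. These lie in a subgroup $G\cong\Z^d$, whose dual $\widehat G$ is a torus with Haar probability measure. For a finitely supported function $c$ on $G$ we write $\widehat c(\chi)=\sum_xc(x)\chi(x)$, and $\|\widehat c\|_p$ is the norm in $L^p(\widehat G)$. By Parseval's identity,
\[
\|\widehat c\|_6^6=\|c*c*c\|_2^2\qquad\text{and}\qquad\|\widehat{1_X}\|_{2k}^{2k}=\T_k(X).
\]

The quantity $\Lambda$ is monotone under inclusion. For non-empty $X$ we have $1\leq\Lambda(X)\leq|X|^2$. The lower bound comes from a point mass, and the upper bound from Young's inequality $\|c*c*c\|_2\leq\|c\|_1^2\|c\|_2$. For $k\geq3$, Young's inequality and the choice $c=|X|^{-1/2}1_X$ give
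\begin{equation}\label{eqn:TkLambda}
\T_k(X)\leq|X|^{2k-6}\,\T_3(X)\leq|X|^{2k-3}\Lambda(X).
\end{equation}
The first inequality here holds in any abelian group.

The following standard lemma lets us reassemble a set from small pieces.

\begin{lemma}\label{lem:subadd}
If $X_1,\dots,X_h$ are finite subsets of $\R$, or of $\R^2$, then
\[
\Lambda\Big(\bigcup_{i=1}^hX_i\Big)^{1/3}\leq\sum_{i=1}^h\Lambda(X_i)^{1/3}.
\]
\end{lemma}

\begin{proof}
By monotonicity it is enough to treat disjoint sets. Let $c$ be supported on the union, with $\|c\|_2=1$, and let $c_i$ be its restriction to $X_i$. The triangle and Cauchy--Schwarz inequalities give
\[
\|\widehat c\|_6\leq\sum_i\Lambda(X_i)^{1/6}\|c_i\|_2\leq\Big(\sum_i\Lambda(X_i)^{1/3}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Points on a convex curve}

Our only substantial external input is the theorem of Cushman, Demeter and Wu \cite[Theorem~1.1]{CDW}.

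\begin{lemma}\label{lem:CDW}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
\T_3(\Gamma_f(X))\leq C_\epsilon|X|^{3+\epsilon}
\]
for every strictly convex $f\colon\R\to\R$ and every finite $X\subset\R$.
\end{lemma}

The lemma also holds when $f$ is defined only on an interval containing $X$. Indeed, for small $\eta>0$ the chords of $f(x)-\eta x^2$ between consecutive points of $X$ still have increasing slopes. Interpolating linearly, extending the first and last chords, and adding back $\eta x^2$ gives a strictly convex function on $\R$ that agrees with $f$ on $X$. The concave case follows on replacing $f$ by $-f$.

We need the weighted form, which follows by a routine dyadic argument.

\begin{lemma}\label{lem:weighted}
If $f$ is strictly convex or strictly concave on an interval containing the finite set $X$, then $\Lambda(\Gamma_f(X))\ll_\epsilon|X|^\epsilon$.
\end{lemma}

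\begin{proof}
Let $w$ be supported on $\Gamma_f(X)$ with $\|w\|_2=1$, and let $J$ be the least positive integer with $4^J\geq|X|$. For $1\leq j<J$, let $P_j$ be the set of points where $2^{-j}<|w|\leq2^{1-j}$. Let $P_J$ consist of the remaining points of $\Gamma_f(X)$. Then $|P_j|\leq4^j$ for all $j\leq J$, and
\[
|w|\leq W:=\sum_{j=1}^J2^{1-j}1_{P_j}.
\]
Hence $|w*w*w|\leq W*W*W$. Applying Lemma~\ref{lem:CDW} to each $P_j$, we obtain
\[
\|\widehat w\|_6\leq\|\widehat W\|_6\leq\sum_{j=1}^J2^{1-j}\,\T_3(P_j)^{1/6}\ll_\epsilon J|X|^{\epsilon/12}\ll_\epsilon|X|^{\epsilon/6}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:lambda} and \ref{thm:single}}

We first attach to any set $X$ a subset $X_*$ and a function that is large on $X_*$ but has small Fourier norm. Integrating against this function then eliminates the first coordinate from the planar estimate, leaving a bound for $f(X_*)$. Repeated removal of such subsets produces the partition. Convexity is used only at the very end, so until then $f$ is an arbitrary real-valued function.

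\subsection{Extracting a subset from an extremiser}

The next lemma uses the Euler--Lagrange equation of an extremiser, a familiar device in Fourier restriction theory. It plays a role similar to that of the principal eigenfunction in Shkredov's operator method \cite{Shk}.

\begin{lemma}\label{lem:extract}
Let $X\subset\R$ be finite and non-empty, and put $L=1+\log|X|$. There are a non-empty set $X_*\subseteq X$ and a finitely supported real function $g$ on the group generated by $X$ such that
\begin{enumerate}
\item[(i)] $\|\widehat g\|_{6/5}=\Lambda(X)^{5/6}$;
\item[(ii)] $g(x)\geq\Lambda(X)(L|X_*|)^{-1/2}$ for all $x\in X_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum defining $\Lambda(X)$ is attained, by compactness. Replacing $c$ by $|c|$ does not decrease $\|c*c*c\|_2$, so we may fix an extremiser $c\geq0$. In particular $c$ maximises the polynomial
\[
\Phi(c)=\sum_{x_1+x_2+x_3=x_4+x_5+x_6}c(x_1)\cdots c(x_6)
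\]
over the whole unit sphere of $\R^X$. Define
\[
g(x)=\sum_{x_1+x_2+x_3-x_4-x_5=x}c(x_1)\cdots c(x_5).
\]
Then $|\widehat g|=|\widehat c|^5$, so $\|\widehat g\|_{6/5}=\|\widehat c\|_6^5=\Lambda(X)^{5/6}$. This is (i).

For $x\in X$, the derivative of $\Phi$ with respect to $c(x)$ is $6g(x)$. By the method of Lagrange multipliers, there is a real number $\mu$ with $g=\mu c$ on $X$. Taking the inner product with $c$ gives $\mu=\Phi(c)=\Lambda(X)$. Thus
\begin{equation}\label{eqn:EL}
g(x)=\Lambda(X)\,c(x)\qquad\text{for all }x\in X.
\end{equation}

List the elements of $X$ as $z_1,z_2,\dots$ with $c(z_1)\geq c(z_2)\geq\cdots$. Since $\sum_mc(z_m)^2=1$ and $\sum_{m\leq|X|}1/m\leq L$, some $m$ satisfies $c(z_m)^2\geq1/(Lm)$. Take $X_*=\{z_1,\dots,z_m\}$. Then (ii) follows from \eqref{eqn:EL}.
\end{proof}

\subsection{Transferring the planar estimate}

\begin{proposition}\label{prop:transfer}
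Let $X$, $X_*$ and $L$ be as in Lemma~\ref{lem:extract}. Every function $f\colon X\to\R$ satisfies
\[
\Lambda(X)\,\Lambda(f(X_*))\leq L^3|X_*|^3\,\Lambda(\Gamma_f(X)).
\]
\end{proposition}

\begin{proof}
Let $G$ be the subgroup of $\R$ generated by $X\cup f(X)$, and let $g$ be the function from Lemma~\ref{lem:extract}. Choose $Y\subseteq X_*$ so that $f$ maps $Y$ bijectively onto $f(X_*)$.

Let $b\colon f(X_*)\to\mathbb{C}$ satisfy $\|b\|_2=1$. Define $w$ on $G\times G$ by
\[
w(y,f(y))=\frac{b(f(y))}{g(y)}\qquad(y\in Y),
\]
with $w=0$ elsewhere. This function is supported on $\Gamma_f(X)$, and Lemma~\ref{lem:extract}(ii) gives
\begin{equation}\label{eqn:wnorm}
\|w\|_2^2\leq\frac{L|X_*|}{\Lambda(X)^2}.
\end{equation}

As $g$ is real, $\int_{\widehat G}\chi(y)\overline{\widehat g(\chi)}\,d\chi=g(y)$ for all $y\in G$. Hence, for every $\psi\in\widehat G$,
\[
\int_{\widehat G}\widehat w(\chi,\psi)\,\overline{\widehat g(\chi)}\,d\chi=\sum_{y\in Y}w(y,f(y))\,g(y)\,\psi(f(y))=\widehat b(\psi).
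\]
By H\"older's inequality and Lemma~\ref{lem:extract}(i),
\[
|\widehat b(\psi)|^6\leq\|\widehat g\|_{6/5}^6\int_{\widehat G}|\widehat w(\chi,\psi)|^6\,d\chi=\Lambda(X)^5\int_{\widehat G}|\widehat w(\chi,\psi)|^6\,d\chi.
\]
We integrate over $\psi$ and use \eqref{eqn:wnorm} to get
\[
\|\widehat b\|_6^6\leq\Lambda(X)^5\,\Lambda(\Gamma_f(X))\,\|w\|_2^6\leq\frac{L^3|X_*|^3\,\Lambda(\Gamma_f(X))}{\Lambda(X)}.
\]
Taking the maximum over $b$ proves the proposition.
\end{proof}

The power $|X_*|^3$ matches the exponent $\frac13$ in Lemma~\ref{lem:subadd}. For this reason we never need a lower bound on $|X_*|$.

\subsection{Iteration}

We now use the greedy removal procedure of Balog and Wooley \cite{BW}, with the pieces recombined through a norm inequality as in \cite{KS,RSS}. Let $f\colon A\to\R$ be any function, and put
\[
R=(1+\log|A|)^3\,\Lambda(\Gamma_f(A)).
\]
Start with $X_1=A$. While $X_i$ is non-empty, let $C_i=(X_i)_*$ be the subset given by Lemma~\ref{lem:extract}, and set $X_{i+1}=X_i\setminus C_i$. Each $C_i$ is non-empty, so we arrive at a partition $A=C_1\sqcup\dots\sqcup C_h$. Writing $\Lambda_i=\Lambda(X_i)$, we have
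\[
|A|^2\geq\Lambda_1\geq\dots\geq\Lambda_h\geq1.
\]

Let $1\leq i\leq j\leq h$ and $Z=C_i\cup\dots\cup C_j$. For $i\leq\nu\leq j$, Proposition~\ref{prop:transfer} and monotonicity give
\[
\Lambda(f(C_\nu))^{1/3}\leq(R/\Lambda_\nu)^{1/3}|C_\nu|\leq(R/\Lambda_j)^{1/3}|C_\nu|.
\]
We sum these bounds using Lemma~\ref{lem:subadd}. Since also $Z\subseteq X_i$, we conclude that
\begin{equation}\label{eqn:block}
\Lambda(Z)\leq\Lambda_i\qquad\text{and}\qquad\Lambda(f(Z))\leq\frac{R|Z|^3}{\Lambda_j}.
\end{equation}

Given $M\geq1$, let $C$ be the union of the sets $C_i$ with $\Lambda_i>M$, and let $B$ be the union of the others. Each of $B$ and $C$ is either empty or a union of consecutive pieces, so \eqref{eqn:block} gives
\begin{equation}\label{eqn:general}
\Lambda(B)\leq M\qquad\text{and}\qquad\Lambda(f(C))\leq\frac{R|A|^3}{M}.
\end{equation}

\subsection{Completing the proofs}

Now let $f$ be strictly convex or strictly concave. Lemma~\ref{lem:weighted} gives $R\ll_\epsilon|A|^\epsilon$ for every $\epsilon>0$, so \eqref{eqn:general} proves Theorem~\ref{thm:lambda}.

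For Theorem~\ref{thm:main}, take $M=|A|^{2-\theta}$. By \eqref{eqn:TkLambda},
\[
\T_k(B)\leq|A|^{2k-3}\,|A|^{2-\theta}\qquad\text{and}\qquad\T_l(f(C))\ll_\epsilon|A|^{2l-3}\,|A|^{1+\theta+\epsilon},
\]
which are the required bounds.

For Theorem~\ref{thm:single}, group the indices $i$ according to the integer part of $2\log\Lambda_i/(\epsilon\log|A|)$. There are at most $4/\epsilon+1$ groups. Each is a range $i,\dots,j$ of consecutive indices with $\Lambda_i/\Lambda_j\leq|A|^{\epsilon/2}$. For some group, the union $Z$ of its pieces has size at least $|A|/(4/\epsilon+1)$. By \eqref{eqn:TkLambda} and \eqref{eqn:block},
\[
\T_3(Z)\,\T_3(f(Z))\leq|A|^6\,\Lambda(Z)\,\Lambda(f(Z))\leq R|A|^{9+\epsilon/2}\ll_\epsilon|A|^{9+\epsilon}.
\]

\section{Proof of Theorem~\ref{thm:sharp}}

The examples are Jarn\'ik's polygons \cite{Jar}, taken in rectangles of every shape and joined into one curve.

\subsection{Constructing the function}

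For positive integers $U$ and $V$, let
\[
W(U,V)=\{(u,v)\in\Z^2:1\leq u\leq U,\ 1\leq v\leq V,\ \gcd(u,v)=1\}.
\]
These vectors have distinct slopes, all lying in $[1/U,V]$, and
\begin{equation}\label{eqn:primitive}
|W(U,V)|\geq UV-\sum_{d\geq2}\frac{UV}{d^2}\geq\frac{UV}3.
\end{equation}

Enumerate all pairs of positive integers as $(U_j,V_j)$, $j\geq1$. Put $\kappa_1=1$ and $\kappa_{j+1}=2\kappa_jV_jU_{j+1}$, and define the $j$th block to be
\[
\{(u,\kappa_jv):(u,v)\in W(U_j,V_j)\}.
\]
Every slope in block $j$ is smaller than every slope in block $j+1$. We may therefore list the vectors from all blocks so that their slopes satisfy $0<s_1<s_2<\cdots$, and each block then occupies consecutive positions. Let $(x_i,y_i)$ be the sum of the first $i$ vectors, with $(x_0,y_0)=(0,0)$. The $x_i$ are strictly increasing integers.

Choose numbers $\sigma_i$ with $0<\sigma_0<s_1<\sigma_1<s_2<\cdots$. On each interval $[x_{i-1},x_i]$, choose a smooth positive function $\rho$, equal to $1$ near both endpoints, with
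\[
\int_{x_{i-1}}^{x_i}\rho(t)\,dt=\sigma_i-\sigma_{i-1},\qquad\int_{x_{i-1}}^{x_i}(x_i-t)\rho(t)\,dt=(x_i-x_{i-1})(s_i-\sigma_{i-1}).
\]
These conditions prescribe a positive mass and a centre of mass in the interior of the interval. To meet them, take a smooth positive function of very small mass that equals $1$ near the endpoints, and add an interior bump of suitable mass and position.

The pieces form a smooth positive function $\rho$ on $[0,\infty)$. Define $f$ by $f''=\rho$, $f(0)=0$ and $f'(0)=\sigma_0$. Taylor's formula and induction give $f'(x_i)=\sigma_i$ and $f(x_i)=y_i$ for all $i$.

\subsection{Sum sets and energies of the examples}

Given $\theta\in[0,1]$ and a large integer $N$, choose $j$ with $U_j=\lceil N^\theta\rceil$ and $V_j=\lceil N^{1-\theta}\rceil$. Let $A$ consist of those $x_i$ for which the $i$th vector lies in block $j$. By \eqref{eqn:primitive} we have $|A|\geq N/3$, so $U_j\ll|A|^\theta$ and $V_j\ll|A|^{1-\theta}$.

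The set $A$ lies among $|A|U_j$ consecutive integers. The set $f(A)$ lies in an arithmetic progression with difference $\kappa_j$ and $|A|V_j$ terms. Hence $|kA|\leq k|A|U_j$ and $|kf(A)|\leq k|A|V_j$, which proves \eqref{eqn:smallsums}.

Now let $k,l\geq3$ and $a,b>1$. If $a+b\leq3$, then Theorem~\ref{thm:main} with $\theta=a-1$ shows that $(a,b)$ is permissible.

Suppose that $a+b>3$. Since $2-b<1$ and $a-1>0$, we can choose $\theta\in(0,1)$ with $2-b<\theta<a-1$. Take the sets $A$ constructed above for this $\theta$. In any partition $A=B\sqcup C$, one part has at least $|A|/2$ elements. As $f$ is injective, \eqref{eqn:CS} and \eqref{eqn:smallsums} give
\[
\T_k(B)\gg_k|A|^{2k-1-\theta}\qquad\text{or}\qquad\T_l(f(C))\gg_l|A|^{2l-2+\theta}.
\]
We have $1+\theta<a$ and $2-\theta<b$. For small $\epsilon$ and large $N$, either alternative therefore violates the bounds in Definition~\ref{def:perm}. Thus $(a,b)$ is not permissible.

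\section{Proofs of Theorems~\ref{thm:sp}, \ref{thm:linear} and \ref{thm:sidon}}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $A'=A\setminus\{0\}$ and $f(x)=\log|x|$. This function is strictly concave on each open half-line, so Lemmas~\ref{lem:subadd} and \ref{lem:weighted} give $\Lambda(\Gamma_f(A'))\ll_\epsilon|A|^\epsilon$. Applying \eqref{eqn:general} to $A'$ with $M=|A|^{3/2}$, we obtain $A'=B'\sqcup C$ with
\[
\Lambda(B')\leq|A|^{3/2}\qquad\text{and}\qquad\Lambda(f(C))\ll_\epsilon|A|^{3/2+\epsilon}.
\]
Put $B=A\setminus C\subseteq B'\cup\{0\}$. Then $\Lambda(B)\ll|A|^{3/2}$ by Lemma~\ref{lem:subadd}. Since $f$ is at most two-to-one, $\T_3^\times(C)\leq2^6\,\T_3(f(C))$. The result follows from \eqref{eqn:TkLambda}, whose first inequality we also apply to $C$ in the group $\R^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take the partition from Theorem~\ref{thm:main} with $\theta=\frac12$, and let $Y$ be $B$ or $f(C)$. Let $G$ be generated by $\lambda_0$ and the dilates $Y_i=\{\lambda_iy:y\in Y\}$. Dilation preserves $\T_3$. By H\"older's inequality, the number of solutions in $Y^s$ is
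\[
\int_{\widehat G}\overline{\chi(\lambda_0)}\prod_{i=1}^s\widehat{1_{Y_i}}(\chi)\,d\chi\leq|Y|^{s-6}\prod_{i=1}^6\|\widehat{1_{Y_i}}\|_6=|Y|^{s-6}\,\T_3(Y)\ll_\epsilon|A|^{s-3/2+\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
Write $n=|A|$. We may assume that $\epsilon<1/(2k)$, and implied constants in this proof may depend on $k$ and $\epsilon$.

Apply Theorem~\ref{thm:main} with $\theta=\frac12$ and consider the larger part. As $f$ is at most two-to-one, we find a set $X\subseteq A$ with $|X|\geq n/4$ and a map $\phi\in\{\mathrm{id},f\}$, injective on $X$, such that $Y=\phi(X)$ satisfies $\T_3(Y)\ll n^{9/2+\epsilon}$. Put $p_j=\T_j(Y)/|Y|^{2j}$. The Cauchy--Schwarz inequality gives $\T_2(Y)^2\leq|Y|\,\T_3(Y)$. Together with \eqref{eqn:TkLambda}, this shows that
\[
p_1\ll n^{-1},\qquad p_2\ll n^{-5/4+\epsilon/2},\qquad p_j\ll n^{-3/2+\epsilon}\quad(j\geq3).
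\]

Let $m=\lceil n^{3/(2k)-\epsilon}\rceil$, and choose $y_1,\dots,y_m$ independently and uniformly from $Y$. The probability that two of them coincide is at most $m^2p_1\ll n^{-2\epsilon}$.

Call a $k$-element set $I\subseteq\{1,\dots,m\}$ \emph{bad} if $\sum_{i\in I}y_i=\sum_{i\in J}y_i$ for some other $k$-element set $J$. For fixed $I$ and $J$ with $|I\setminus J|=j$, this equality has probability $p_j$. Hence a given $I$ is bad with probability at most
\[
\sum_{j=1}^k\binom kjm^jp_j\ll n^{-2\epsilon}.
\]
By Markov's inequality, for large $n$ there is an outcome in which the $y_i$ are distinct and at most $n^{-\epsilon}\binom mk$ sets are bad. Let $S\subseteq X$ be the preimage of $\{y_1,\dots,y_m\}$ under $\phi$. Then $|S|=m$, and for large $n$ we have
\[
|k\phi(S)|\geq(1-n^{-\epsilon})\binom mk\geq(1-\epsilon)\frac{m^k}{k!}.
\]

For optimality, take $f$ and $A$ from Theorem~\ref{thm:sharp} with $\theta=\frac12$. Every $S\subseteq A$ has $\max\{|kS|,|kf(S)|\}\ll n^{3/2}$. If this maximum is $\gg|S|^k$, then $|S|\ll n^{3/(2k)}$.
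\end{proof}

\end{document}
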